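\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\poly}{\mathcal{P}}
\newcommand{\guards}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NEXP}{\ensuremath{\mathsf{NEXP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\EXPSPACE}{\ensuremath{\mathsf{EXPSPACE}}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}

\title{The Dispersive Art Gallery Problem Is NEXP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Dispersive Art Gallery Problem} asks whether a polygon can be
guarded by points whose pairwise geodesic distances are at least a given
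number~$\ell$. Earlier work restricts the guards to vertices, which makes the
problem \NP-complete. The complexity for unrestricted guards was left open.

We prove that the problem is \NEXP-hard. This holds for simple polyominoes with
a \emph{constant} number of vertices, given by their coordinates in binary, under
straight-line visibility and for both $L_1$ and Euclidean geodesics. Hence,
without any unproven assumption, the problem is not in \NP\ and requires
exponential time. By comparison, the classic art gallery problem is in
$\ER\subseteq\PSPACE$, and it is solvable in polynomial time for a constant
number of vertices.

We also show that the problem is in \EXPSPACE, that it is \NEXP-complete if
guards must stand on grid points, and that optimally dispersed guard sets can be
forced to be arbitrarily large in polyominoes with only 16 vertices.
\end{abstract}

\section{Introduction}

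How hard can it be to guard an art gallery? If the aim is to use few guards, the
answer is known: the problem is \ER-complete~\cite{AAM}, so it can be solved in
polynomial space~\cite{Canny}. This upper bound rests on the fact that a polygon
with $n$ vertices never needs more than $n$ guards.

Rieck and Scheffer~\cite{RS}, following a suggestion of Mitchell, study a
different aim. Guards that stand close together can be disabled by a single
incident, so they should be far apart. Their number does not matter.

\begin{description}
\item[Dispersive Art Gallery Problem] The input is a polygon $\poly$ and a
rational number $\ell>0$. Is there a set of points of $\poly$ that together see
all of $\poly$, no two of them at geodesic distance less than $\ell$?
\end{description}

They analyze vertex guards in polyominoes and close by asking about general
polygons. Fekete et al.~\cite{FMRSS} treat vertex guards in general polygons.
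They describe the case of point guards as ``wide open'' and, pointing to the
\ER-completeness of the classic problem, suggest that it may be much harder.

We show that it is hard even for nondeterministic exponential time. The reason
is that a guard has two effects: it sees part of the gallery, and it keeps other
guards away. A guard forced into the back of a small chamber prevents anybody
else from entering. A wall of the chamber that this guard cannot see must then
be watched from far away, through the entrance. If the entrance is a pinhole,
this takes exponentially many guards, and a few pinholes suffice to make these
guards simulate a computation.

\subsection{Our contributions}

We consider point guards with straight-line visibility and prove the following.

\begin{itemize}
\item The size of an optimally dispersed guard set is not bounded by any
function of the number of vertices. It is unbounded already for simple
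polyominoes with 16 vertices, see Theorem~\ref{thm:size}.
\item The dispersive art gallery problem is \NEXP-hard, even for simple
polyominoes with a constant number of vertices, see Theorem~\ref{thm:hard}. This
is our main result. It yields an unconditional exponential lower bound on the
running time, see Corollary~\ref{cor:time}.
\item The problem is in \EXPSPACE, and it is \NEXP-complete for guards with
integer coordinates, see Theorem~\ref{thm:upper}.
\end{itemize}

\subsection{Previous work}

Every simple polygon with $n$ vertices can be guarded by $\lfloor n/3\rfloor$
points~\cite{Chvatal}, and every simple orthogonal one by $\lfloor n/4\rfloor$
points~\cite{KKK}. Lee and Lin~\cite{LL} showed that minimizing the number of
guards is \NP-hard, and Abrahamsen, Adamaszek, and Miltzow~\cite{AAM} showed
that it is \ER-complete. For constant $n$, that problem amounts to deciding a
sentence over the reals with a constant number of variables, which takes
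polynomial time~\cite{Renegar}.

For the dispersive problem, Rieck and Scheffer~\cite{RS} use vertex guards,
rectangular visibility, and $L_1$ geodesics. They show that distance~3 is
worst-case optimal in simple polyominoes, and that deciding distance~5 is
\NP-complete in polyominoes with holes. Fekete et al.~\cite{FKKMRS} lower the 5
to~4 and study office-like polygons. For straight-line visibility and polygons
whose vertices are at least 1 apart, distance~2 is worst-case optimal for vertex
guards without holes, and \NP-complete to decide with holes~\cite{FMRSS}. The
last two papers also give polygons in which optimally dispersed guard sets are
arbitrarily larger than smallest ones; there the number of vertices grows. We
know of no earlier complexity result for dispersed point guards.

Three ideas in our proof have precedents. Forced guards that ban others from
their neighborhood are used in~\cite{RS,FKKMRS}. Expressing an inequality by two
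guards that must jointly see a segment is central to~\cite{AAM}. Obtaining
\NEXP-hardness from constraints that repeat along a line, with offsets given in
binary, is known from periodically specified problems~\cite{MHRS}. We reduce
from the tiling problem of Gottesman and Irani~\cite{GI}, whose fixed tile set
is what allows a constant number of vertices.

\subsection{Preliminaries}

Polygons are closed sets. They are given by the rational coordinates of their
vertices, and all numbers are written in binary. A \emph{polyomino} is an
orthogonal polygon with integer vertices; it is \emph{simple} if it has no
holes. A point $p$ \emph{sees} $q$ if the segment $pq$ lies in $\poly$. A
\emph{guard set} is a set $\guards\subseteq\poly$ such that each point of
$\poly$ is seen by a point of $\guards$. The \emph{distance} of two points is
the length of a shortest path between them in $\poly$, and the \emph{dispersion
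distance} of $\guards$ is the smallest distance between two of its points.
Lengths may be measured in the $L_1$ norm or in the Euclidean norm. All
statements and proofs hold for both.

We construct orthogonal polygons with rational vertices. Multiplying all
coordinates and $\ell$ by a common denominator turns them into polyominoes.
Hardness refers to polynomial-time many-one reductions.

\section{Worst-case size of guard sets}

In this section we develop the geometric part of the reduction. Its first
consequence is the following.

\begin{theorem}\label{thm:size}
For every $m\ge 2$ there is a simple polyomino with 16 vertices and coordinates
of $O(\log m)$ bits, together with a number $\ell$, such that dispersion distance
at least $\ell$ can be achieved, but only with at least $m$ guards.
\end{theorem}

Four guards suffice for such a polyomino if dispersion is ignored~\cite{KKK}. We
first define an abstract covering problem, then realize it by a polyomino, and
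finally use it to force a long row of guards.

\subsection{Preliminaries for the construction}

A \emph{camera} is a triple $(c,r,I)$ consisting of an integer \emph{position}
$c$, a rational \emph{radius} $r\in[\frac14,\frac34]$, and a rational interval
$I=[t_0,t_1]$ with $t_0\ge\frac12$ and $t_1\ge t_0+\frac12$. A \emph{camera
system} is a nonempty finite set of cameras with distinct positions, together
with an integer $W$ larger than all positions. Let $c_0$ be the smallest
position. A \emph{column} is an integer in $[c_0,W]$ that is not a position.

A \emph{site} is a pair $(x,u)$ of reals with $x\le W$ and $u\ge1$. It stands
for a guard at the point $(x,-1/u)$. Its \emph{image} in the camera $(c,r,I)$ is
\[
  s=(x-c)\,u .
\]
A set of sites \emph{covers the camera with radius $\rho$} if every $t\in I$ is
within $\rho$ of the image of one of the sites. Fix a rational
$\eps\in(0,\frac1{100}]$.

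\begin{description}
\item[A strict solution] consists of one site $(x,u)$ with $u\le2$ for each
column $x$. It covers every camera $(c,r,I)$ with radius $r-\eps$.
\item[A loose solution] is a finite set of sites whose $x$-coordinates differ by
at least $1-\eps$ from each other and from all positions. It covers every camera
$(c,r,I)$ with radius $r+\eps$.
\end{description}

\begin{proposition}\label{prop:polygon}
Given $\eps$ and a system of $q$ cameras, one can compute in polynomial time a
simple orthogonal polygon $\poly$ with $12q+4$ vertices and a number $\ell$ such
that the following hold.
\begin{enumerate}
\item[(a)] If there is a strict solution, then $\poly$ has a guard set with
dispersion distance at least $\ell$.
\item[(b)] If $\poly$ has such a guard set, then there is a loose solution.
\end{enumerate}
\end{proposition}

\subsection{Description of the polyomino}

Let $T$ be the smallest integer that is at least $2(W-c_0+1)$ and at least the
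value $t_1$ of every camera. Put
\[
  e=\frac{\eps}{20T},\qquad d=e^2,\qquad \ell=1-\frac{\eps}{20}.
\]
The \emph{room} is the rectangle $[c_0-1,W]\times[-1,0]$. For each camera
$(c,r,[t_0,t_1])$ we attach a \emph{pocket} to its top side, see
Figure~\ref{fig:pocket}. We describe it in the local coordinates $X=(x-c)/d$ and
$Y=y/d$. With
\[
  Z=t_1+(t_1-t_0)\,\frac{1-2e}{e},
\]
the pocket is the union of four rectangles:
\[
\begin{array}{ll@{\qquad}ll}
\text{the \emph{pinhole}} & [-r,r]\times[0,e], &
\text{the \emph{chamber}} & [-Z,1]\times[e,1-e],\\[2pt]
\text{the \emph{attic}} & [-t_1,1]\times[1-e,1], &
\text{the \emph{niche}} & [-Z,-Z+1]\times[1-e,2].
\end{array}
\]
The points $(-t,1)$ with $t\in[t_0,t_1]$ form the \emph{film}. We have
$t_1+10\le Z\le T/e$. Hence the niche and the attic are disjoint, and every
point of the pocket satisfies $|x-c|\le dZ\le\eps/20$. In particular, different
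pockets are disjoint.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\fill[gray!15] (-0.5,0)--(8.6,0)--(8.6,0.3)--(0,0.3)--(0,3.2)--(0.6,3.2)
 --(0.6,1.7)--(4.2,1.7)--(4.2,2.4)--(10,2.4)--(10,0.3)--(9.5,0.3)--(9.5,0)
 --(11.5,0)--(11.5,-0.9)--(-0.5,-0.9)--cycle;
\fill[gray!55] (4.2,1.7)--(4.2,2.4)--(6.3,2.4)--cycle;
\draw[thick] (-0.5,0)--(8.6,0)--(8.6,0.3)--(0,0.3)--(0,3.2)--(0.6,3.2)
 --(0.6,1.7)--(4.2,1.7)--(4.2,2.4)--(10,2.4)--(10,0.3)--(9.5,0.3)--(9.5,0)
 --(11.5,0);
\draw[dashed] (0,0.3)--(6.3,2.4);
\draw[line width=2.2pt] (4.2,2.4)--(6.3,2.4);
\fill (0,0.3) circle (2.5pt);
\node[left] at (0,0.45) {keeper};
\node[right] at (0.6,2.7) {niche};
\node[above] at (5.25,2.4) {film};
\node[above] at (4.0,2.4) {$-t_1$};
\node[above] at (6.4,2.4) {$-t_0$};
\node at (8.3,2.05) {attic};
\node at (6.3,1.0) {chamber};
\node[below] at (9.05,0) {pinhole};
\node at (3,-0.45) {room};
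\end{tikzpicture}
\caption{A pocket, not to scale. The keeper does not see the dark triangle.}
\label{fig:pocket}
\end{figure}

The union of the room and the pockets is a simple orthogonal polygon with
$12q+4$ vertices. We obtain $\poly$ by flattening it with the map
$(x,y)\mapsto(x,ey)$. This map preserves visibility, so we argue about
visibility in the coordinates before flattening.

\subsection{Analysis of the polyomino}

After flattening, distances are essentially horizontal.

\begin{lemma}\label{lem:distance}
The distance of two points of $\poly$ with $x$-coordinates $x$ and $x'$ lies
between $|x-x'|$ and $|x-x'|+0.3\,\eps$.
\end{lemma}

\begin{proof}
The lower bound is clear. From a point in a pocket we reach the point $(c,0)$ by
descending to $Y=e$ if we are above it, moving horizontally to $X=0$, and
descending again. This path has horizontal length at most $\eps/20$ and vertical
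length at most $2d$. So any two points are joined by an axis-parallel path of
horizontal length at most $|x-x'|+4\eps/20$ and vertical length at most
$1+4d\le2$. Flattening reduces the latter to at most $2e\le\eps/10$.
\end{proof}

Consider the line from a point $(X,Y)$ of a pocket to the point $(x,-1/u)$ of
the room, and let $s=(x-c)u$. The second point has local coordinates
$\bigl((x-c)/d,\,-1/(du)\bigr)$. Hence the line meets the level $Y'$ at the
local abscissa
\begin{equation}\label{eq:line}
  X+(Y-Y')\,\sigma,\qquad\text{where}\quad
  \sigma=\frac{s-duX}{1+duY}=s-\frac{du\,(X+sY)}{1+duY}.
\end{equation}

\begin{lemma}\label{lem:complete}
A strict solution yields a guard set with dispersion distance at least $\ell$.
\end{lemma}

\begin{proof}
Place a guard at $(x,-1/u)$ for each site, one at $(c_0-1,-1)$, and one at the
vertex $(-Z,e)$ of each pocket. We call the last one the \emph{keeper} of the
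pocket. The $x$-coordinates of any two guards differ by at least
$1-\eps/20=\ell$. The room is convex and contains a guard, so it remains to
check a pocket.

The keeper sees the chamber and the niche. By the choice of $Z$, the line from
the keeper through the vertex $(-t_1,1-e)$ meets $Y=1$ at $X=-t_0$. So the
keeper also sees all attic points with $X\ge-t_0$.

Every guard in the room has $u\le2$ and $|s|\le T$. For $|X|\le T$ and
$0\le Y\le1$, formula~\eqref{eq:line} therefore gives
$|\sigma-s|\le4Te^2\le e$.

Consider an attic point $(-t,Y)$ with $t\in[t_0,t_1]$, and a site with
$|s-t|\le r-\eps$. For $Y'\in\{0,e\}$ we have $1-2e\le Y-Y'\le1$. So the segment
to the corresponding guard meets the level $Y'$ within $e+2eT<\eps$ of $s-t$,
and thus in $[-r,r]$. Its part above level $e$ lies in the rectangle
$[-t_1,1]\times[e,1]$, which is contained in the pocket. Its next part lies in
the pinhole, and the rest lies in the room. Hence the point is seen.

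Finally, a pinhole point with $X\le0$ is seen by the guard in column $W$.
Indeed, for this guard $0<\sigma\le T+1$, so the segment meets level $0$ in
$[X,X+e(T+1)]\subseteq[-r,r]$. In the same way, a pinhole point with $X\ge0$ is
seen from $(c_0-1,-1)$.
\end{proof}

\begin{lemma}\label{lem:sound}
A guard set with dispersion distance at least $\ell$ yields a loose solution.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distance}, the $x$-coordinates of any two guards differ by at
least $1-\eps/2$. Fix a pocket.

\emph{The pocket contains exactly one guard.} Consider a segment in the polygon
that starts at the vertex $(-Z,2)$. It stays in the niche as long as $Y>1-e$. If
it goes further, it moves less than one unit to the right per unit of descent.
Down to level $e$ it then has $X\le-Z+2<-r$, so it cannot enter the pinhole.
Hence the pocket contains a guard $g=(X_g,Y_g)$ with $X_g\le-Z+2$ and
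$Y_g\ge e$. Every other guard satisfies
$|x-c|\ge1-\eps/2-\eps/20\ge1-\eps$, and thus lies outside this pocket.

\emph{This guard sees almost nothing of the film.} Suppose $g$ sees the film
point $(-t,1)$. At $X=-t_1$ the segment between them must have height at most
$1-e$. Its height there is
\[
  1-(1-Y_g)\,\frac{t_1-t}{-t-X_g}\;\ge\;1-(1-e)\,\frac{t_1-t}{Z-2-t}.
\]
So $(1-e)(t_1-t)\ge e(Z-2-t)=e(t_1-t)+(1-2e)(t_1-t_0)-2e$. This gives
$(1-2e)(t-t_0)\le2e$, and hence $t\le t_0+3e$.

\emph{The guards in the room cover the camera.} Let $t\in[t_0+4e,t_1]$. The
point $(-t,1)$ is seen by a guard outside the pocket. The segment to this guard
leaves the pocket through the bottom of the pinhole, so the guard is a point
$(x,-1/u)$ of the room. By~\eqref{eq:line}, the segment meets level $0$ at
$(s-t)/(1+du)$. Therefore
\[
  |s-t|\le r\,(1+du).
\]
Since $|x-c|\ge\frac12$, we have $u\le2|s|$. Thus $|s|\le T+1+2d|s|$, which
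gives $|s|\le4T$ and $du\le8Te^2\le e$. Hence $|s-t|\le r+e$. It follows that
every $t\in[t_0,t_1]$ is within $r+5e\le r+\eps$ of an image.

So the guards with $y<0$ form a loose solution.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} together prove
Proposition~\ref{prop:polygon}. From here on we work with camera systems only.

\subsection{Forcing a row of guards}

A \emph{block} of \emph{length} $m\ge1$, \emph{level} $h$, and \emph{tolerance}
$\tau$ at position $c$ consists of the camera
\[
  \Bigl(c,\ \tfrac h2+\tau,\ \bigl[\tfrac h2,\,(m+\tfrac12)h\bigr]\Bigr)
\]
and the columns $c+1,\dots,c+m$. We require that $c+m+1$ is a position or that
$c+m=W$, and that
\begin{equation}\label{eq:block}
  1\le h\le1+\frac1{100m},\qquad \eps\le\tau\le\frac1{100m}.
\end{equation}

\begin{lemma}\label{lem:block}
A block has the following properties.
\begin{enumerate}
\item[(a)] Sites $(c+j,u_j)$, $j=1,\dots,m$, with $m\,|u_j-h|\le\tau-\eps$ cover
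its camera with radius $\frac h2+\tau-\eps$.
\item[(b)] Every loose solution has exactly $m$ sites with $c<x<c+m+1$. The
$j$-th of them from the left, $(x_j,u_j)$, satisfies $|x_j-(c+j)|\le m\eps$ and
$|u_j-h|\le6m\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the interval of the camera. For (a), every $t\in I$ is within $h/2$
of some $jh$, and the image $ju_j$ is within $\tau-\eps$ of $jh$.

For (b), the camera is covered with radius $\rho=h/2+2\tau$. Only images in
$[-2\tau,(m+1)h+2\tau]\subset(-\frac12,m+\frac32)$ contribute to this. A site
with $x<c$ has image at most $-1+\eps$, and a site with $x>c+m+1$ has image at
least $m+2-\eps$. So the sites with $c<x<c+m+1$ cover the camera on their own.

These sites lie in $[c+1-\eps,c+m+\eps]$ and are at least $1-\eps$ apart. As
$(m+2)\eps<1$, there are at most $m$ of them. On the other hand,
$2\rho(m-1)<mh$, so $m-1$ sites cannot cover $I$. Thus there are exactly $m$,
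and counting from both ends gives
\[
  j-j\eps\;\le\;x_j-c\;\le\;j+(m-j+1)\eps .
\]

Let $s_1\le\dots\le s_m$ be their images in sorted order. The part of $I$ to the
left of $s_j-\rho$ is covered by $j-1$ images, and these cannot cover all of
$I$. Hence $s_j-\rho-\frac h2\le2\rho(j-1)$, which gives $s_j\le jh+4m\tau$. The
same argument from the right gives $s_j\ge jh-4m\tau$.

The image of $(x_j,u_j)$ is at least $x_j-c\ge j-0.01$. For $i<j$ we have
$s_i\le ih+4m\tau\le j-1+0.05$. So the $j$-th site has rank at least $j$ in the
sorted order. This holds for all $j$, so its rank is exactly $j$. Finally,
\[
  |u_j-h|=\frac{|s_j-h(x_j-c)|}{x_j-c}\le\frac{4m\tau+hm\eps}{1-\eps}\le6m\tau.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Take a single block of length $m$ with $c=0$, $W=m$, $h=1$, and
$\tau=\eps=1/(100m)$. By Lemma~\ref{lem:block}, the sites $(j,1)$ form a strict
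solution, and every loose solution has at least $m$ sites. Apply
Proposition~\ref{prop:polygon}, and recall that the sites in the proof of
Lemma~\ref{lem:sound} are guards.
\end{proof}

\section{Computational complexity}

We now turn to the main result.

\begin{theorem}\label{thm:hard}
There is a constant $n_0$ such that the dispersive art gallery problem is
\NEXP-hard for simple polyominoes with at most $n_0$ vertices.
\end{theorem}

We outline the reduction, describe and analyze its gadgets, and then combine
them.

\subsection{Outline of the NEXP-hardness reduction}

We start from the following result.

\begin{theorem}[Gottesman and Irani~\cite{GI}]\label{thm:GI}
There are a fixed finite set $\mathcal T$ of tiles, fixed relations
$\mathcal H,\mathcal V\subseteq\mathcal T\times\mathcal T$, and a fixed tile
$t^*$ for which the following problem is \NEXP-complete. Given $N$ in binary,
can the $N\times N$ grid be filled with tiles such that horizontally adjacent
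pairs lie in $\mathcal H$, vertically adjacent pairs lie in $\mathcal V$, and
the four corners carry $t^*$?
\end{theorem}

It is convenient to write a tiling as a word. A \emph{rule} for words of length
$M$ is a tuple $(a,b,\delta,J)$ with letters $a$ and $b$, an integer
$\delta\ge0$, and a nonempty integer interval $J\subseteq[1,M-\delta]$. A word
$w$ \emph{obeys} the rule if there is no $i\in J$ with $w_i=a$ and
$w_{i+\delta}=b$.

\begin{lemma}\label{lem:word}
Given $M$ in binary and a list of rules, it is \NEXP-hard to decide whether some
word of length $M$ obeys all rules. This holds for a fixed alphabet and a fixed
number of rules.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Use the alphabet $\mathcal T\cup\{\#\}$, put $K=N+1$ and
$M=NK$, and take the following rules:
\begin{itemize}
\item $(\#,\#,0,[1,N])$, and $(a,a,0,\{K\})$ for all $a\in\mathcal T$;
\item $(a,b,K,[1,M-K])$ whenever exactly one of $a,b$ is $\#$;
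\item $(a,b,1,[1,M-1])$ for all $(a,b)\in\mathcal T^2\setminus\mathcal H$, and
$(a,b,K,[1,M-K])$ for all $(a,b)\in\mathcal T^2\setminus\mathcal V$;
\item $(a,a,0,\{i\})$ for all $a\ne t^*$ and $i\in\{1,N,M-N,M-1\}$.
\end{itemize}
The first two items say that $\#$ occurs exactly at the multiples of $K$, so
that the word consists of $N$ rows of $N$ tiles. The other two say that these
rows form a valid tiling.
\end{proof}

Fix such an instance, with alphabet $\{1,\dots,k\}$. We add the rules
$(a,b,0,[1,M])$ for all $a\ne b$. Every word obeys them.

The word will be stored twice, in blocks $A_1,\dots,A_k$ and in blocks
$B_1,\dots,B_k$, all of length~$M$. To express $w_i=a$, the $i$-th guard of
$A_a$ moves slightly up and the $i$-th guard of $B_a$ moves slightly down. Two
further blocks $A_0$ and $B_0$ serve as fixed references. The blocks have
slightly different levels, so a camera far to the left can see chosen blocks one
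behind the other. Their images then interleave, and this single camera imposes
the same inequality at every index of an interval. All remaining space is
occupied by forced guards that cannot help.

\subsection{Setting up the gadgets}

There will be one \emph{test} for each rule and two further tests. Let $n_t$ be
their total number. We use the parameters
\begin{gather*}
  G=10M,\qquad V=(7k+7)G,\qquad W=(4k+3)G+M,\\
  Q=\max\{1000,\ V+2,\ 3n_t+3\},\qquad
  \alpha=Q^{-5},\qquad \Lambda=Q^{8},\qquad \eps=Q^{-19}.
\end{gather*}

\subsubsection*{Variable gadgets}

The \emph{variable blocks} have length $M$. Each has a \emph{height} $v$, and its
level is $1+v/\Lambda$.
\[
\begin{array}{l|l|l|l}
\text{block} & \text{position} & \text{height } v & \text{tolerance}\\ \hline
A_0 & 0 & V+\frac34 & \eps\\[2pt]
A_a\ \ (1\le a\le k) & aG & V-aG & Q^{-11}\\[2pt]
B_0 & (3k+3)G & V-(k+1)G-\frac34 & \eps\\[2pt]
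B_b\ \ (1\le b\le k) & (3k+3+b)G & V-(k+1+b)G & Q^{-11}
\end{array}
\]
All heights lie between $W+3$ and $Q-1$, and $M\le Q$. So
condition~\eqref{eq:block} holds.

By Lemma~\ref{lem:block}(b), a loose solution has one site for each column of a
variable block. We write its second coordinate as
\[
  u=1+\frac{v+\alpha\eta}{\Lambda}
\]
and call $\eta$ the \emph{value} of the column. Since $\Lambda/\alpha=Q^{13}$,
Lemma~\ref{lem:block} gives the following.

\begin{lemma}\label{lem:values}
In a loose solution all values satisfy $|\eta|\le6Q^3$, and those in $A_0$ and
$B_0$ satisfy $|\eta|\le1$. Conversely, suppose that sites are placed exactly on
the columns, with value $0$ in $A_0$ and $B_0$ and with values in $[-10,10]$ in
the other variable blocks. Then the camera $(c,r,I)$ of each variable block is
covered with radius $r-\eps$.
\end{lemma}

\begin{proof}
We have $6MQ^{-11}Q^{13}\le6Q^3$ and $6M\eps Q^{13}\le1$. For the converse, note
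that $10MQ^{-13}\le Q^{-11}-\eps$.
\end{proof}

\subsubsection*{Test gadgets}

A test has a \emph{slope} $\lambda$. The \emph{projection} of a column $\xi$ in a
variable block of height $v$ is $\pi(\xi)=\xi+\lambda v$. A test also has an
integer interval $J=[i_0,i_1]$, a number $p$, a \emph{threshold} $\beta$, and for
each $i\in J$ two sets $L_i$ and $R_i$ of columns such that
\begin{equation}\label{eq:test}
  \pi(\xi)=p+i\quad\text{for }\xi\in L_i,\qquad
  \pi(\xi)=p+i+\tfrac34\quad\text{for }\xi\in R_i .
\end{equation}
The blocks that contain these columns \emph{take part} in the test. There are
three kinds of tests.

\begin{description}
\item[The $A$-test] has $\lambda=1$, $J=[1,M]$, $p=V$, and $\beta=-9$. The set
$L_i$ consists of the $i$-th columns of $A_1,\dots,A_k$, and $R_i$ of the $i$-th
column of $A_0$.
\item[The $B$-test] has $\lambda=1$, $J=[1,M]$, $p=V+(2k+2)G-\frac34$, and
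$\beta=-9$. The set $L_i$ consists of the $i$-th column of $B_0$, and $R_i$ of
the $i$-th columns of $B_1,\dots,B_k$.
\item[The test of a rule $(a,b,\delta,J)$] has the interval $J$ and $\beta=11$.
The set $L_i$ consists of the $(i+\delta)$-th column of $B_b$, and $R_i$ of the
$i$-th column of $A_a$. The heights of these two blocks differ by
$\Delta=(k+1+b-a)G\in[2G,2kG]$, and their positions by $\Delta+(2k+2)G$. We set
\[
  \lambda=\frac{\Delta+(2k+2)G+\delta+\frac34}{\Delta}\in[2,k+3].
\]
Then the projection of $R_i$ exceeds that of $L_i$ by $\frac34$,
and~\eqref{eq:test} defines $p$.
\end{description}

In all cases $1\le\lambda\le Q/2$. The \emph{window} of a test is the interval
$[p+i_0,\,p+i_1+\frac34]$. For each test we choose a multiple $c$ of $3$ in
$[-\lambda\Lambda-Q,\,-\lambda\Lambda]$, with different choices for different
tests. This is possible since $Q\ge3n_t+3$. The camera of the test is
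\[
  \Bigl(c,\ \ \tfrac38+\tfrac12\lambda\alpha\beta,\ \
  \bigl[p+i_0-c,\ p+i_1+\tfrac34-c\bigr]\Bigr).
\]
For this camera we work with the \emph{shifted image} $c+(x-c)u$ of a site. The
shifted images have to cover the window.

\begin{lemma}\label{lem:separate}
The window of a test lies to the right of $W+2$. If a variable block does not
take part in the test, then the projections of its columns have distance at
least $2$ from the window.
\end{lemma}

\begin{proof}
The left end of the window is a projection, and every projection is at least
the height of its block. This proves the first claim.

Let $C$ be a block that does not take part. We claim that there is a block $C'$
that takes part such that corresponding columns of $C$ and $C'$ have projections
at least $G-2$ apart. For the $A$-test and the $B$-test this holds because
$A$-blocks and $B$-blocks are at least $(2k+2)G-\frac32$ apart in this sense.
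For the test of a rule, consider passing from $A_j$ to $A_{j+1}$, or from $B_j$
to $B_{j+1}$. The position grows by $G$ and the height drops by at least $G-1$.
As $\lambda\ge2$, the projections drop by at least $G-2$. So we can take
$C'=A_a$ or $C'=B_b$.

Some column of $C'$ projects into the window. The window has length less than
$M$, and the projections of one block span less than $M$. So the distance in
question is at least $G-2-2M\ge2$.
\end{proof}

A distant camera acts almost like a parallel projection.

\begin{lemma}\label{lem:image}
Let $(x,u)$ be a site for the column $\xi$ of a variable block, with
$|x-\xi|\le M\eps$ and value $|\eta|\le6Q^3$. For every test, its shifted image
is within $\alpha/10$ of $\pi(\xi)+\lambda\alpha\eta$, and within $1/100$ of
$\pi(\xi)$.
\end{lemma}

\begin{proof}
Write $-c=\lambda\Lambda+\kappa$ with $0\le\kappa\le Q$. The shifted image
equals
\[
  x+(x-c)(u-1)=x+\lambda(v+\alpha\eta)
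  +\frac{(x+\kappa)(v+\alpha\eta)}{\Lambda}.
\]
It differs from $\pi(\xi)+\lambda\alpha\eta$ by at most
$Q\eps+2Q^2/\Lambda\le\alpha/10$. Moreover,
$|\lambda\alpha\eta|\le6/Q\le0.006$.
\end{proof}

\subsubsection*{Filler gadgets}

Call an integer in $[c_0,W]$ \emph{unused} if it is neither one of the positions
chosen so far nor a column of a variable block. Every maximal run of unused
integers has at least two elements and is followed by a position. We turn each
run into a \emph{filler block} of level $1$ and tolerance $\eps$: its first
integer is the position, and the others are the columns. Since $W-c_0\le Q^9$,
condition~\eqref{eq:block} holds.

This completes the camera system. Every column now belongs to a block, and every
block is followed by a position or ends at $W$. We can now determine what a test
enforces. For $i\in J$ put
\[
  D_i=\min_{\xi\in R_i}\eta(\xi)-\max_{\xi\in L_i}\eta(\xi).
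\]

\begin{lemma}\label{lem:test}
A test whose camera has radius $r$ has the following properties.
\begin{enumerate}
\item[(a)] Suppose that sites are placed exactly on the columns of the variable
blocks, with values in $[-10,10]$, and that $D_i\le\beta-1$ for all $i\in J$.
Then they cover the camera with radius $r-\eps$.
\item[(b)] In every loose solution, $D_i\le\beta+1$ for all $i\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:image} applies in both cases; for (b) this follows from
Lemmas~\ref{lem:block} and~\ref{lem:values}. Let $\varphi_i^-$ be the largest
shifted image in $L_i$, and $\varphi_i^+$ the smallest in $R_i$. They are within
$1/100$ of $p+i$ and $p+i+\frac34$, respectively. Since
$2r=\frac34+\lambda\alpha\beta$, we also have
\begin{equation}\label{eq:gap}
  \bigl|(\varphi_i^+-\varphi_i^-)-2r-\lambda\alpha(D_i-\beta)\bigr|
  \le\frac\alpha5 .
\end{equation}

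In (a), this gives $\varphi_i^+-\varphi_i^-\le2r-\frac45\alpha\le2(r-\eps)$. The
gaps $\varphi_{i+1}^--\varphi_i^+$ are at most $0.27<2(r-\eps)$. The ends of the
window are within $1/100$ of $\varphi_{i_0}^-$ and $\varphi_{i_1}^+$. So the
window is covered with radius $r-\eps$.

For (b), we claim that no shifted image lies strictly between $\varphi_i^-$ and
$\varphi_i^+$. We go through all sites.
\begin{itemize}
\item For the sites of $L_i\cup R_i$ this holds by definition.
\item Any other column of a block that takes part has projection at most
$p+i-\frac14$ or at least $p+i+1$. Its shifted image is within $1/100$ of that.
\item The remaining variable blocks are excluded by Lemmas~\ref{lem:separate}
and~\ref{lem:image}.
\item A site of a filler block has $u-1\le6Q^9\eps$ by Lemma~\ref{lem:block}.
Its shifted image is $x+(x-c)(u-1)\le W+6Q^{18}\eps\le W+1$, which is too small
by Lemma~\ref{lem:separate}.
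\item A site with $x<c_0$ has a negative shifted image.
\end{itemize}
The midpoint of $\varphi_i^-$ and $\varphi_i^+$ lies in the window, so it is
within $r+\eps$ of a shifted image. Hence
$\varphi_i^+-\varphi_i^-\le2r+2\eps$. By~\eqref{eq:gap},
$\lambda\alpha(D_i-\beta)\le\alpha/5+2\eps\le\alpha$, and so $D_i\le\beta+1$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given an instance of the problem in Lemma~\ref{lem:word}, we build the camera
system above and apply Proposition~\ref{prop:polygon} to obtain $\poly$ and
$\ell$. There are at most $2(n_t+2k+2)$ cameras. This is a constant, so $\poly$
has a bounded number of vertices. All numbers have $O(\log M)$ bits and are
computed in polynomial time.

\paragraph{If some word obeys all rules, then dispersion distance $\ell$ can be
achieved.}
Let $w$ be such a word. We place one site exactly on each column. In filler
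blocks we take $u=1$. For each $i$, the $i$-th column of $A_{w_i}$ gets the
value $10$ and the $i$-th column of $B_{w_i}$ gets the value $-10$. All other
values are $0$.

The cameras of all blocks are covered as required, by Lemmas~\ref{lem:block}(a)
and~\ref{lem:values}. In the $A$-test and the $B$-test we have $D_i=-10=\beta-1$
for all $i$. In the test of a rule $(a,b,\delta,J)$ we have $D_i\le10=\beta-1$
unless $w_i=a$ and $w_{i+\delta}=b$, which the rule excludes. By
Lemma~\ref{lem:test}(a), the sites form a strict solution.
Proposition~\ref{prop:polygon}(a) provides the guard set.

\paragraph{If dispersion distance $\ell$ can be achieved, then some word obeys
all rules.}
By Proposition~\ref{prop:polygon}(b) there is a loose solution. By
Lemma~\ref{lem:test}(b), we have $D_i\le-8$ in the $A$-test and in the $B$-test.
The values in $A_0$ and $B_0$ lie in $[-1,1]$. So for each $i$ there are letters
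$a_i$ and $b_i$ such that the $i$-th column of $A_{a_i}$ has value at least $7$
and the $i$-th column of $B_{b_i}$ has value at most $-7$.

Let $(a,b,\delta,J)$ be a rule and $i\in J$. If $a_i=a$ and $b_{i+\delta}=b$,
then $D_i\ge14>\beta+1$ in the test of this rule, contrary to
Lemma~\ref{lem:test}(b). Applied to the added rules, this shows that $a_i=b_i$
for all $i$. Applied to the other rules, it then shows that the word
$a_1\cdots a_M$ obeys them.
\end{proof}

\begin{corollary}\label{cor:time}
There is a constant $\gamma>0$ such that no algorithm, deterministic or
nondeterministic, solves the dispersive art gallery problem in time
$O(2^{L^\gamma})$ on inputs of $L$ bits. In particular, the problem is not in
\NP. It is not in \ER\ unless $\PSPACE=\NEXP$.
\end{corollary}

\begin{proof}
By the nondeterministic time hierarchy theorem~\cite{SFM}, some language in
\NEXP\ is not in $\mathsf{NTIME}(2^n)$. Theorem~\ref{thm:hard} maps its inputs
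of length $n$ in polynomial time to instances of length $O(n^b)$, for a
constant~$b$. An algorithm as in the statement with $\gamma=1/(2b)$ would
therefore accept this language in time $2^{O(\sqrt n)}$, a contradiction. The
last claim follows from $\ER\subseteq\PSPACE$~\cite{Canny}.
\end{proof}

\section{Upper bounds and completeness for grid guards}

The number of guards is never more than exponential in the input length. This
gives the following upper bounds.

\begin{theorem}\label{thm:upper}
For polygons with or without holes, the dispersive art gallery problem is in
\EXPSPACE. If the guards must have integer coordinates, it is \NEXP-complete,
even for simple polyominoes with at most $n_0$ vertices.
\end{theorem}

\begin{proof}
Let the input have $L$ bits and $n$ vertices. Triangulate $\poly$ and intersect
the triangles with the cells of a square grid of side $\ell/3$. Each piece is
convex and has diameter less than $\ell$, so it contains at most one guard.
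Hence a solution has at most $2^{L^{O(1)}}$ guards.

For each possible number of guards we write a sentence over the reals. It states
that there are guards in $\poly$ such that every point of $\poly$ is seen, and
such that every polygonal path with at most $n$ bends between two of the guards
leaves $\poly$ or has length at least $\ell$. This is correct because a shortest
path can be chosen to bend only at vertices. The sentence has size
$2^{L^{O(1)}}$ and a constant number of quantifier blocks. Such sentences can be
decided in space polynomial in their size~\cite{Renegar}. This proves the first
claim.

For integer guards, we guess a subset of the exponentially many integer points
of $\poly$. Coverage is checked by forming the union of the visibility polygons.
Comparing one distance with $\ell$ is a sentence of polynomial size with a
constant number of quantifier blocks, so it takes at most exponential time.
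Thus this variant is in \NEXP.

For its hardness, consider the guard set obtained from a word in the proof of
Theorem~\ref{thm:hard}. It consists of vertices of $\poly$ and of points
$(x,-e/u)$ with integer $x$. Here $u$ belongs to a list of at most $4k+3$
rationals that does not depend on the word. When we scale $\poly$ to a
polyomino, we also clear the denominators of the numbers $e/u$. Then all these
guards have integer coordinates. The other direction of the reduction holds for
arbitrary guards.
\end{proof}

\section{Conclusion and future work}

With point guards, keeping guards apart is \NEXP-hard, and neither holes nor
slanted edges nor many vertices are needed for this. For guards on the grid,
\NEXP\ is the exact complexity.

For arbitrary point guards a gap remains between \NEXP\ and \EXPSPACE. Is the
problem complete for the succinct version of \ER\ introduced in~\cite{ZBL}?

Our proof depends on coordinates written in binary, and it separates dispersion
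distances that are exponentially close. Is the problem \ER-complete when a
polyomino is given by the list of its cells? Does \NEXP-hardness persist for
approximation within a constant factor?

Finally, $n_0$ is determined by the tile set of Theorem~\ref{thm:GI} and is
large. How many vertices are needed for hardness, and is the problem also
intractable in monotone polygons or terrains?

\end{document}
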